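\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Limit theorems for the number of excursion components of stationary Gaussian fields with long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
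\maketitle

\begin{abstract}
We determine the fluctuations of the number of components of the excursion and level sets of smooth stationary Gaussian fields on $\R^d$ whose correlations decay like $|x|^{-\beta}$, $0<\beta<2$. At every level, the count in a cube of side $L$ equals a finite combination of integrals of Hermite polynomials of the field, up to an error $O(L^{d-1+\eps})$. The coefficients are the derivatives of the mean density of components, and no percolation estimate is needed. If the first non-zero derivative has order $m<2/\beta$, the normalized count converges to a Hermite distribution of order $m$. In the plane, this is the whole Dobrushin--Major--Taqqu range. We also prove that non-Gaussian limits do occur: the number of nodal domains of a Cauchy field with small exponent has Rosenblatt fluctuations.
\end{abstract}

\section{Introduction}

The number of connected components of an excursion set is a basic topological statistic of a random field, with applications in cosmology, medical imaging and quantum chaos; see the references in \cite{BMM22}. Unlike the volume or the Euler characteristic, it is not the integral of a function of the field and its derivatives. The classical limit theory for long-range dependent fields \cite{DM79,T79} therefore does not apply to it.

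Let $G=(G(x))_{x\in\R^d}$, $d\ge2$, be a smooth, centered, stationary Gaussian field with unit variance and covariance function $C$. By a \emph{box} we mean a product of non-degenerate closed intervals with integer endpoints, and we set $\Lambda_L=[0,L]^d$ for integer $L$. For a box $\Lambda$ and a level $\ell\in\R$, let $N^+(\Lambda,\ell)$ and $N^-(\Lambda,\ell)$ be the numbers of components of $\{G>\ell\}$ and $\{G<\ell\}$ contained in the interior of $\Lambda$. Put $N^0=N^++N^-$. Almost surely, $N^0$ is also the number of components of $\{G=\ell\}$ in the interior of $\Lambda$, as one sees by matching each domain with its outer boundary. We call $N^0(\Lambda,0)$ the \emph{nodal count}. Nazarov and Sodin \cite{NS16} proved a law of large numbers for such counts, with limit
\begin{equation*}
\mu_\star(\ell):=\lim_{L\to\infty}L^{-d}\,\E[N^\star(\Lambda_L,\ell)],\qquad \star\in\{+,-,0\}.
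\end{equation*}

For weakly dependent fields, the counts satisfy a central limit theorem \cite{BMM24,Mc26}. For fields with $C(x)\sim c|x|^{-\beta}$, $\beta<d$, Beliaev, McAuley and Muirhead proved that the variance is $O(L^{2d-\beta})$ \cite{BMMcov}, and that in the plane this order is attained when $\mu_\star'(\ell)\neq0$ \cite{BMM22}. They left two problems open \cite[Section 1.2.1]{BMMcov}: whether a central limit theorem holds for these fields, and what happens at the \emph{anomalous levels}, where the variance is expected to be smaller.

\subsection*{Main contribution}

We address both problems for $\beta<2$, which in the plane is the entire long-range regime. We prove the following.
\begin{itemize}
\item[(i)] The component counts are \emph{asymptotically local}. Up to an error of almost surface order, they equal $\int_\Lambda\varphi(G(x))\,dx$ for a polynomial $\varphi$ determined by $\mu_\star$.
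\item[(ii)] The limit is Gaussian when $\mu_\star'(\ell)\ne0$. The anomalous levels are exactly the critical points of $\mu_\star$, and there the limit is a Hermite distribution whenever some derivative of order less than $2/\beta$ is non-zero.
\item[(iii)] For Cauchy fields with small $\beta$, the nodal count has a Rosenblatt limit. To our knowledge, this is the first long-range dependent model in which a component count is proved to have such a limit.
\end{itemize}

A related idea appears in the work of Leonenko, Maini, Nourdin and Pistolato \cite{LMNP}. They show that a non-separable covariance can be exchanged, at large scales, for a separable one with an effective parameter, without changing the limit of any cumulant. The Rosenblatt limit is then read off the cyclic products of the simpler model. We make the same kind of exchange for the functional instead of the covariance. The simpler model is now a local functional, and the effective parameter is its Hermite rank.

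\subsection*{Related results}

The closest work is by McAuley and Muirhead \cite{MM25}, on the cluster count of the lattice Gaussian free field. They prove limit theorems at non-critical levels, and they discovered that the leading chaos coefficients are derivatives of the mean density. Their method needs fast decay of truncated connection probabilities and an i.i.d.\ component in the field. In dimension three they obtain a non-Gaussian limit at any non-degenerate critical point of the density, but leave open whether one exists. They also raise the cases of smooth fields, of slower decay, and of the critical level. Our proof uses no information on connectivity, so all levels are treated alike.

Several other ingredients have precedents. Shifting the level by a Cameron--Martin perturbation is the method of \cite{BMM22}. Splitting the field into a finite-range part and a small remainder is common in correlated percolation \cite{MS24}. Improving an exponent step by step through approximate additivity is an idea from quantitative homogenization \cite{AKM17}. Continuous differentiability of $\mu_\star$ for a class of planar fields was proved in \cite{BMM20}.

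\subsection*{Some notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $H_j$ for the $j$th Hermite polynomial, and $e_\xi(x)=e^{i\xi\cdot x}$. The volume and surface area of a box are $|\Lambda|$ and $|\partial\Lambda|$. The symbol $\lesssim$ hides a constant independent of the scales, and $O(r^{-\infty})$ means $O(r^{-J})$ for every $J$. For non-integer $t$, $C^t$ is the H\"older class. Finally, $\W$ is the Sobolev space $W^{d+3,2}(\R^d)$, which embeds in $C^2$.

\subsection{Setting and main results}

\begin{assumption}[Long-range dependence]\label{ass}
We have $C(x)=\int e_\xi(x)f(\xi)\,d\xi$, and there are $\beta\in(0,2)$ and $c_0>0$ such that:
\begin{itemize}
\item[(a)] $|\xi|^{d-\beta}f(\xi)\to c_0$ as $\xi\to0$;
\item[(b)] $\sqrt f$ is smooth away from the origin and, for all multi-indices $\alpha$ and all $J$,
\[
|\partial^\alpha\sqrt f(\xi)|\lesssim_{\alpha,J}|\xi|^{(\beta-d)/2-|\alpha|}(1+|\xi|)^{-J}.
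\]
\end{itemize}
\end{assumption}

This assumption is in force throughout. It implies that $G$ is almost surely $C^\infty$ and that $C(x)\sim c_*|x|^{-\beta}$, where $c_*|x|^{-\beta}$ is the Fourier transform of $c_0|\xi|^{\beta-d}$. The main example is the \emph{Cauchy field}, with $C(x)=(1+|x|^2)^{-\beta/2}$. Its spectral density is a multiple of $|\xi|^{-\nu}K_\nu(|\xi|)$, where $\nu=(d-\beta)/2$ and $K_\nu$ is the modified Bessel function. Conditions (a) and (b) follow from the standard asymptotics and recurrences for $K_\nu$.

\begin{theorem}\label{thm:exp}
Let $\star\in\{+,-,0\}$. Then $\mu_\star\in C^t_{\rm loc}(\R)$ for every $t<2/\beta$. Moreover, for all $\ell\in\R$, $p\ge1$ and $\eps>0$,
\begin{equation*}
\Big\|N^\star(\Lambda_L,\ell)-\mu_\star(\ell)L^d-\sum_{1\le j<2/\beta}\frac{(-1)^j\mu_\star^{(j)}(\ell)}{j!}\int_{\Lambda_L}H_j(G(x))\,dx\Big\|_p\lesssim L^{d-1+\eps}.
\end{equation*}
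\end{theorem}

Let $Z_m$ be the Hermite random variable of Section \ref{sec:hermite}. It is Gaussian for $m=1$, of Rosenblatt type for $m=2$, and non-Gaussian for every $m\ge2$.

\begin{theorem}\label{thm:lim}
Let $1\le m<2/\beta$, and suppose that $\mu_\star^{(j)}(\ell)=0$ for $1\le j<m$. Then, as $L\to\infty$,
\begin{equation*}
\frac{N^\star(\Lambda_L,\ell)-\E[N^\star(\Lambda_L,\ell)]}{L^{d-m\beta/2}}\longrightarrow\frac{(-1)^m\mu_\star^{(m)}(\ell)}{m!}\,Z_m
\end{equation*}
in distribution, and all moments converge. In particular,
\begin{equation*}
\frac{\Var(N^\star(\Lambda_L,\ell))}{L^{2d-m\beta}}\longrightarrow\frac{c_*^m\,\mu_\star^{(m)}(\ell)^2}{m!}\int_{\Lambda_1\times\Lambda_1}\frac{dx\,dy}{|x-y|^{m\beta}}.
\end{equation*}
If $\mu_\star^{(j)}(\ell)=0$ for all $1\le j<2/\beta$, then the variance is $O(L^{2d-2+\eps})$ for every $\eps>0$.
\end{theorem}

\begin{corollary}[The zero level]\label{cor}
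\begin{itemize}
\item[(i)] If $d=2$, then $N^+(\Lambda_L,0)$ has variance of exact order $L^{4-\beta}$ and is asymptotically Gaussian.
\item[(ii)] If $\beta<1$, the centered nodal count divided by $L^{d-\beta}$ converges in distribution to $\frac12\mu_0''(0)Z_2$. If $\beta\ge1$, the variance of the nodal count is $O(L^{2d-2+\eps})$.
\end{itemize}
\end{corollary}

The next result shows that the Rosenblatt limit is not degenerate for Cauchy fields with slowly decaying correlations.

\begin{theorem}\label{thm:cauchy}
For every $d\ge2$ there is $\beta_0>0$ such that the following holds for the Cauchy field with $\beta<\beta_0$. We have $\mu_0''(0)<0$, so the standardized nodal count converges in distribution to $-Z_2/\sqrt{\Var Z_2}$. The standardized count $N^+(\Lambda_L,\ell)$ has the same limit at exactly one level $\ell\in[-\frac14,\frac14]$, and a Gaussian limit at all other levels of this interval.
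\end{theorem}

\subsubsection{Overview of the proof}

Cut $\Lambda_L$ into cubes of side $r=L^{1-\sigma}$, with $\sigma$ small. This changes the count by $O(L^d/r)$. On one such cube, shifting the field by a constant has a Cameron--Martin cost of order $r^{\beta/2}$ per unit of shift. So $\mu_\star$ is within $O(1/r)$ of a function that is smooth at scale $r^{-\beta/2}$. Varying $r$ gives the regularity of $\mu_\star$.

Next we subtract the Hermite terms, so that the density of the remaining functional is flat at the level considered. We write $G=G^\flat+h$, where $h$ contains only frequencies much smaller than $1/r$. Given $h$, the contributions of distant cubes are almost independent. Their conditional mean has a rapidly converging chaotic decomposition in $h$, and flatness makes its kernels small at frequency zero. As a result, the normalized fluctuations at scale $L$ are essentially those at scale $r$ multiplied by $r/L$. Iterating this estimate gives Theorem \ref{thm:exp}.

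\subsubsection{Further remarks and example}

\begin{remark}[Scope]
For $d=2$, the condition $m\beta<2$ is exactly the one under which local functionals have Hermite limits. For $d\ge3$, we do not treat the range $2\le m\beta<d$. When all derivatives of order less than $2/\beta$ vanish, we obtain a variance bound but no limit law. The constant $\beta_0$ is not made explicit.
\end{remark}

\begin{example}[The free field at criticality]
Let $\phi$ be the Gaussian free field on $\Z^3$. Let $N_R(\ell)$ count the clusters of $\{\phi>\ell\}$ and $\{\phi<\ell\}$ in $[-R,R]^3$ that avoid its boundary, and let $\mu$ be their density. McAuley and Muirhead \cite[Section 1.2]{MM25} ask whether their lower bound on $\Var N_R(\ell_c)$ at the critical level $\ell_c$ is asymptotically tight. In dimension three it is.

Indeed, choose an even, non-negative $\theta\in C_c^\infty((-2\pi,2\pi)^3)$, equal to $1$ near $0$, with $\sum_{k\in\Z^3}\theta(\xi+2\pi k)^2=1$. The spectral density proportional to $\theta(\xi)^2/\sum_i(1-\cos\xi_i)$ satisfies Assumption \ref{ass} with $\beta=1$. The corresponding field, restricted to $\Z^3$, is a multiple of $\phi$. Attach to a box $\prod[a_i,b_i]$ the sites of $\prod[a_i,b_i)$. The cluster count and the sum of the field over these sites both satisfy Definition \ref{def} below. For the count, (F2) holds deterministically, and a perturbation of size $\tau$ has no effect unless some site has a value within $\tau$ of the level. Applying Theorem \ref{thm:loc} to both functionals gives, at every level,
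\begin{equation*}
\Big\|N_R(\ell)-\E[N_R(\ell)]+\mu'(\ell)\sum_{x\in[-R,R]^3\cap\Z^3}\phi(x)\Big\|_p\lesssim R^{2+\eps}.
\end{equation*}
The sum is Gaussian with variance of order $R^5$. So if $\mu'(\ell_c)\ne0$, which is the hypothesis of their lower bound, then that bound is tight and $N_R(\ell_c)$ is asymptotically Gaussian.
\end{example}

\subsection{Asymptotic locality}

Only three properties of the counts enter the proof of Theorem \ref{thm:exp}.

\begin{definition}[Almost additive functional]\label{def}
For each box $\Lambda$, let $F(\Lambda,g)$ be a real Borel function of $g|_\Lambda\in C^2(\Lambda)$, with $F(z+\Lambda,g)=F(\Lambda,g(z+\cdot))$ for $z\in\Z^d$. We call $F$ \emph{almost additive} if, for each $p\ge1$ and each compact interval $I$, there is $A\ge1$ such that the following hold for all $s\in I$ and all boxes $\Lambda$.
\begin{itemize}
\item[(F1)] $\|F(\Lambda,G+s)\|_p\le A|\Lambda|$.
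\item[(F2)] If $\Lambda$ is tiled by boxes $Q_i$, then $\|F(\Lambda,G+s)-\sum_iF(Q_i,G+s)\|_p\le A\sum_i|\partial Q_i|$.
\item[(F3)] For each $\tau\in(0,1)$, outside an event of probability at most $A|\Lambda|\tau^{1/2}$,
\[
|F(\Lambda,G+s+u)-F(\Lambda,G+s)|\le A|\Lambda|\tau^{1/2}\qquad\text{whenever }\|u\|_{C^2(\Lambda)}\le\tau.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:loc}
Let $F$ be almost additive. The \emph{density} $\mu(s)=\lim_{L\to\infty}L^{-d}\E[F(\Lambda_L,G+s)]$ exists and belongs to $C^t_{\rm loc}(\R)$ for all $t<2/\beta$. Define the effective polynomial
\[
\varphi=\sum_{0\le j<2/\beta}\frac{\mu^{(j)}(0)}{j!}H_j.
\]
Then, for all $p\ge1$ and $\eps>0$, uniformly over boxes $\Lambda$ with sides at most $L$,
\begin{equation*}
\Big\|F(\Lambda,G)-\int_\Lambda\varphi(G(x))\,dx\Big\|_p\lesssim L^{d-1+\eps}.
\end{equation*}
\end{theorem}

In particular, if $\varphi$ is not constant, the standardizations of $F(\Lambda_L,G)$ and $\int_{\Lambda_L}\varphi(G)$ have the same limiting cumulants. This is the counterpart of asymptotic separability in \cite{LMNP}.

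\subsection{Plan of the paper}

Section \ref{sec:prelim} recalls the tools from Gaussian analysis and shows that the counts are almost additive. Section \ref{sec:proofs} proves Theorem \ref{thm:loc} and deduces Theorems \ref{thm:exp} and \ref{thm:lim} and Corollary \ref{cor}. Appendix \ref{app} proves Theorem \ref{thm:cauchy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chaotic decompositions}

We refer to \cite{NP12,Nu06} for the following facts. Let $\Gamma$ be a smooth, centered, stationary Gaussian field with spectral density $f_\Gamma$. Write $\Gamma(x)=I_1(e_\xi(x)\sqrt{f_\Gamma(\xi)})$, where $I_k$ denotes the $k$-fold Wiener--It\^o integral with respect to a Hermitian white noise in $\xi$.

Let $\Phi(g)=\Psi(\chi g)$, where $\chi\in C_c^\infty(\R^d)$ and $\Psi$ is a smooth function on $\W$ with bounded derivatives of every order. We denote directional derivatives by $D^k\Phi(g)[w_1,\dots,w_k]$, extended multilinearly to complex directions. The $k$th Malliavin derivative of $\Phi(\Gamma)$ is the kernel $D^k\Phi(\Gamma)[e_{\xi_1},\dots,e_{\xi_k}]\prod_i\sqrt{f_\Gamma(\xi_i)}$. By Stroock's formula, the $k$th chaotic component of $\Phi(\Gamma)$ is
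\begin{equation}\label{eq:stroock}
\Phi[k]=\frac1{k!}I_k\Big(\E\big[D^k\Phi(\Gamma)[e_{\xi_1},\dots,e_{\xi_k}]\big]\prod_{i=1}^k\sqrt{f_\Gamma(\xi_i)}\Big).
\end{equation}
Applying the Hilbert-valued Poincar\'e inequality in $L^p$ to $\Phi(\Gamma)-\sum_{k<K}\Phi[k]$ and to its first $K-1$ derivatives, all of which are centered, gives
\begin{equation}\label{eq:tail}
\Big\|\Phi(\Gamma)-\sum_{k<K}\Phi[k]\Big\|_p\lesssim_{K,p}\Big(\int f_\Gamma\Big)^{K/2}\sup_g\sup_{\xi_i\in\operatorname{supp}f_\Gamma}\big|D^K\Phi(g)[e_{\xi_1},\dots,e_{\xi_K}]\big|.
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\big|\E\big[D^k\Phi(\Gamma)[w_1,\dots,w_k]\big]\big|\lesssim_{k}\|\Phi(\Gamma)\|_2\prod_{i=1}^k\Big(\int\frac{|\widehat w_i|^2}{f_\Gamma}\Big)^{1/2}.
\end{equation}
Finally, by hypercontractivity, all $L^p$ norms are equivalent on a fixed chaos.

\subsection{Hermite and Rosenblatt distributions}\label{sec:hermite}

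Let $m\beta<d$ and $\kappa(\eta)=\int_{\Lambda_1}e_\eta(x)\,dx$. Define
\begin{equation*}
Z_m=c_0^{m/2}I_m\Big(\kappa(\xi_1+\dots+\xi_m)\prod_{i=1}^m|\xi_i|^{(\beta-d)/2}\Big).
\end{equation*}
The kernel is square integrable, and $\Var Z_m=m!\,c_*^m\int_{\Lambda_1\times\Lambda_1}|x-y|^{-m\beta}dx\,dy$. As in \cite{DM79},
\begin{equation}\label{eq:DM}
L^{m\beta/2-d}\int_{\Lambda_L}H_m(G(x))\,dx\longrightarrow Z_m
\end{equation}
in distribution and with all moments. Indeed, the left side has the law of the integral $I_m$ with kernel $\kappa(\sum\xi_i)\prod_iL^{(\beta-d)/2}\sqrt{f(\xi_i/L)}$, and this kernel converges in $L^2$ by dominated convergence.

For $m=2$, the cumulants are integrals of cyclic products \cite[Section 2.2]{LMNP}. The $k$th cumulant of $Z_2$, for $k\ge2$, equals
\begin{equation*}
2^{k-1}(k-1)!\,c_*^k\int_{\Lambda_1^k}|x_1-x_2|^{-\beta}|x_2-x_3|^{-\beta}\cdots|x_k-x_1|^{-\beta}\,dx_1\cdots dx_k>0.
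\end{equation*}

\subsection{Critical points and component counts}

A \emph{stratified critical point} of $g$ in a box is a critical point of the restriction of $g$ to an open face of any dimension. Vertices are always counted. For a unit box $q$, let $M(q)$ be the number of stratified critical points of $G$ in $q$.

By \cite[Theorem 1.2]{GS24}, the number of critical points in a compact set has finite moments of all orders for any $C^\infty$ Gaussian field whose jets of all orders are non-degenerate. Since $f>0$ near the origin, this applies to $G$ and to its restrictions to coordinate subspaces. Hence $M(q)$ has finite moments of all orders. It is unchanged when a constant is added to $G$.

We write $N^\star(\Lambda,\ell;g)$ for the count of a function $g$, set to $0$ if it is infinite.

\begin{lemma}\label{lem:count}
For each $\ell$ and $\star$, the functional $g\mapsto N^\star(\Lambda,\ell;g)$ is almost additive, and in (F3) the count does not change at all. Moreover, summing over unit boxes,
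\begin{equation}\label{eq:cubes}
N^\star(\Lambda,\ell)\le2\sum_{q\subset\Lambda}M(q)\,\mathbf 1\{\ell\in G(q)\}.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat $N^+$ with $s=0$, with bounds uniform in $\ell$. If a component $U$ of $\{G>\ell\}$ meets a unit box $q$, then $G$ attains its maximum over $U\cap q$ at a stratified critical point of $q$. Distinct components give distinct points.

Every counted component meets a unit box containing one of its boundary points. This proves \eqref{eq:cubes} and (F1). The difference in (F2) is the number of counted components that meet $\bigcup_i\partial Q_i$. It is at most the sum of $M(q)$ over the unit boxes touching this set, which proves (F2).

For (F3), let $\mathcal B$ be the event that $|G(x)-\ell|+|\nabla_SG(x)|\le\tau$ at some point $x$ of some face $S$ of $\Lambda$, where $\nabla_S$ is the tangential gradient. We normalize the $C^2$ norm so that it dominates $|u|+|\nabla u|$. Outside $\mathcal B$, none of the functions $G+tu$, $t\in[0,1]$, has a stratified critical point at level $\ell$. By the isotopy lemma, their excursion sets are related by homeomorphisms of $\Lambda$ that preserve the faces, so the count is constant in $t$; see \cite[Section 2.1]{BMMcov}.

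To bound $\PP(\mathcal B)$, cover the faces of $\Lambda$ by $O(|\Lambda|)$ faces of unit boxes. Fix one of them, of dimension $j$, and put $K=\tau^{-1/(2d+2)}$. The $C^2$ norm of $G$ on it exceeds $K$ with probability $O(\tau^{1/2})$. If the norm is at most $K$ and the face contains a point $x$ as above, then $(G-\ell,\nabla_SG)=O(K\tau)$ on a subset of $j$-dimensional measure at least $c\tau^j$. This vector has a density on $\R^{j+1}$, bounded by some constant $b_0$. By Markov's inequality, the latter event has probability $O(b_0K^{j+1}\tau)$. Thus
\begin{equation}\label{eq:bad}
\PP(\mathcal B)\lesssim(1+b_0)|\Lambda|\tau^{1/2}.\qedhere
\end{equation}
\end{proof}

\section{Proofs}\label{sec:proofs}

Throughout, $F$ is almost additive. By Assumption \ref{ass}(a), we can fix $\xi_0,c_1>0$ with $f(\xi)\ge c_1|\xi|^{\beta-d}$ for $|\xi|\le\xi_0$.

\subsection{Smoothing}

We first replace $F$ by a smooth functional. Its derivatives are large, but only polynomially so.

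\begin{lemma}\label{lem:smooth}
Fix $p\ge1$ and $I$, and let $A$ be the constant of Definition \ref{def} for the exponent $2p$. Let $r\ge\max(A,2)$ be an integer, let $Q\subset\Lambda_r$ be a box, and put $T=r^{2d+2}$. There are $b=b(d,p)$ and a functional $F^\natural(g)$, depending only on $g|_Q$, such that
\begin{gather}
|F^\natural|\le T,\qquad|D^kF^\natural(g)[w_1,\dots,w_k]|\lesssim_kTr^{kb}\prod_i\|w_i\|_\W,\label{eq:crude}\\
\|F^\natural(G+s)-F(Q,G+s)\|_p\lesssim_{d,p}1\qquad(s\in I).\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y$ be an independent stationary Gaussian field with spectral density $(1+|\xi|^2)^{-d-3}$. It is almost surely $C^2$, and its Cameron--Martin space is $\W$. Write $x^{[T]}$ for the truncation of $x$ to $[-T,T]$. Put $\tau=r^{-b}$ and
\[
F^\natural(g)=\E\big[F(Q,g+\tau Y)^{[T]}\big].
\]
The Cameron--Martin formula gives \eqref{eq:crude}.

Since $|x-x^{[T]}|\le x^2/T$, truncating $F(Q,G+s)$ changes it by at most $A^2r^{2d}/T\le1$ in $L^p$. Next, $\|\tau Y\|_{C^2(Q)}\le\tau^{1/2}$ except with probability $O(r^d\tau^{1/2})$. By (F3), adding $\tau Y$ then changes the truncated functional by at most $r^{d+1}\tau^{1/4}$, outside an event of probability $O(r^{d+1}\tau^{1/4})$. On that event the change is at most $2T$. Taking $b$ large and using Jensen's inequality proves \eqref{eq:close}.
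\end{proof}

In slowly varying directions, the averaged derivatives are much smaller than \eqref{eq:crude} suggests. Let $\mathcal U_r$ consist of the functions $e_\xi(x)$ and $(x_j/r)e_\xi(x)$, with $|\xi|\le1/r$ and $1\le j\le d$.

\begin{lemma}\label{lem:der}
Let $X=F^\natural-c$ with $|c|\le T$. Suppose that $f_\Gamma(\xi)\ge A^{-1}(|\xi|+1/r)^{\beta-d}$ for $|\xi|\le\xi_0$. Then, for every smooth deterministic $v$ and all $u_1,\dots,u_k\in\mathcal U_r$,
\begin{equation*}
\big|\E\big[D^kX(\Gamma+v)[u_1,\dots,u_k]\big]\big|\lesssim(Ar^\beta)^{k/2}\|X(\Gamma+v)\|_2+r^{-d}.
\end{equation*}
The implicit constant depends only on $d,p,k,\beta,\xi_0$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\Lambda_1$. We may replace $u_i$ by $v_i=\chi(\cdot/r)u_i$, since the two agree on $Q$. For every $J$ we have $|\widehat v_i(\xi)|\lesssim_Jr^d(1+r|\xi|)^{-J}$.

Define $w_i$ by $\widehat w_i=\widehat v_i\mathbf 1_{\{|\xi|\le\xi_0\}}$. Then $\|v_i\|_\W\lesssim r^{d/2}$ and $\|v_i-w_i\|_\W=O(r^{-\infty})$. By \eqref{eq:crude}, replacing each $v_i$ by $w_i$ costs $O(r^{-\infty})$. Finally,
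\[
\int\frac{|\widehat w_i|^2}{f_\Gamma}\lesssim Ar^{2d}\int(1+r|\xi|)^{-2J}(|\xi|+1/r)^{d-\beta}\,d\xi\lesssim Ar^\beta,
\]
and \eqref{eq:ibp} concludes the proof.
\end{proof}

\subsection{Regularity of the density}

We track the dependence on $A$ because it is needed in Appendix \ref{app}.

\begin{proposition}\label{prop:reg}
Suppose that (F1)--(F3) hold on $I$ for $p=2$ with constant $A$, and that $f(\xi)\ge A^{-1}|\xi|^{\beta-d}$ for $|\xi|\le\xi_0$. Then the density $\mu$ exists on $I$, and for every box $Q$,
\begin{equation}\label{eq:mean}
\big|\E[F(Q,G+s)]-\mu(s)|Q|\big|\le A|\partial Q|\qquad(s\in I).
\end{equation}
For every $t<2/\beta$ we have $\|\mu\|_{C^t(I)}\le C'A^{C'}$, where $C'$ depends only on $d,\beta,t,\xi_0,I$. Here $\beta$ may be any exponent in $(0,2)$ for which the stated lower bound on $f$ holds.
\end{proposition}

\begin{proof}
Given two boxes $Q$ and $Q'$, some cube can be tiled by translates of either one. By (F2) and stationarity, the means per unit volume for $Q$ and $Q'$ differ by at most $A(|\partial Q|/|Q|+|\partial Q'|/|Q'|)$. This proves that $\mu$ exists and satisfies \eqref{eq:mean}.

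For dyadic $r\ge2A$, apply Lemma \ref{lem:smooth} with $p=1$ and $Q=\Lambda_r$, and set $\mu_r(s)=r^{-d}\E[F^\natural(G+s)]$. By \eqref{eq:close}, \eqref{eq:mean} and Lemma \ref{lem:der} with $u_i=1$,
\[
\|\mu_r-\mu\|_{C^0(I)}\lesssim A/r,\qquad\|\mu_r\|_{C^k(I)}\lesssim_kr^{2d+2}(Ar^\beta)^{k/2}.
\]
Interpolating between $C^0$ and $C^k$, for $k>t$, gives
\[
\|\mu_{2r}-\mu_r\|_{C^t(I)}\lesssim A^{1+t/2}\,r^{-1+t\beta/2+(2d+3)t/k}.
\]
For large $k$ the exponent of $r$ is negative, so these bounds are summable over dyadic $r$. The first function $\mu_r$, for which $r\le4A$, has $C^t$ norm polynomial in $A$.
\end{proof}

\subsection{Sums over a grid}

The next estimate is the core of the proof. The point is the factor $n^{d-1}$, in place of the trivial $n^d$, in front of $\|X(G)\|_p$.

\begin{proposition}\label{prop:grid}
Fix $p\ge2$ and $\delta>0$, and let $X=F^\natural-c$ with $|c|\le T$. Let $\mathcal Z\subset r\Z^d$ have at most $n^d$ points, where $1\le n\le r$. Then, for large $r$,
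\begin{equation*}
\Big\|\sum_{z\in\mathcal Z}X(G(z+\cdot))\Big\|_p\lesssim r^{d\delta}n^{d-1}\|X(G)\|_p+n^d\Theta+1,\qquad\Theta:=\sup_{|s|\le r^{-\beta/2}}\big|\E[X(G+s)]\big|.
\end{equation*}
\end{proposition}

\begin{proof}
Write $X_z(g)=X(g(z+\cdot))$ and $\rho=r^{1+\delta}$.

\medskip\noindent\textbf{I. Separation of scales.}
Let $\eta$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Set
\begin{equation*}
f_h(\xi)=\big(f(\xi)-c_1\rho^{d-\beta}\big)\eta(\rho\xi),\qquad f^\flat(\xi)=f(\xi)\big(1-\eta(\rho\xi)\big)+c_1\rho^{d-\beta}\eta(\rho\xi).
\end{equation*}
Both are non-negative when $\rho\ge1/\xi_0$, and their sum is $f$. So we may write $G=G^\flat+h$, where $G^\flat$ and $h$ are independent with spectral densities $f^\flat$ and $f_h$. The function $f_h$ is supported in $\{|\xi|\le1/\rho\}$ and satisfies
\begin{equation}\label{eq:fh}
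f_h(\xi)\lesssim|\xi|^{\beta-d},\qquad\Var h(0)=\int f_h\lesssim\rho^{-\beta}.
\end{equation}
Also $f^\flat\ge c_1(|\xi|+1/\rho)^{\beta-d}$ for $|\xi|\le\xi_0$. Hence Lemma \ref{lem:der} applies both to $\Gamma=G^\flat$ and to $\Gamma=G$.

On $\{|\xi|\le1/\rho\}$, the function $f^\flat$ is comparable to $\rho^{d-\beta}$ and smooth at scale $1/\rho$. Elsewhere it equals $f$. Assumption \ref{ass}(b) therefore gives
\[
|\partial^\alpha\sqrt{f^\flat}(\xi)|\lesssim(|\xi|+1/\rho)^{(\beta-d)/2-|\alpha|}(1+|\xi|)^{-J}.
\]
Integrating by parts, we see that $G^\flat$ is the convolution of a white noise with a kernel $k^\flat$ satisfying $|\partial^\alpha k^\flat(x)|\lesssim_{\alpha,J}(\rho/|x|)^J$ for all $\alpha$ and $J$.

Replace $k^\flat$ by $k^\flat\eta(\cdot/r^{1+2\delta})$ and call the resulting field $G'$. Every derivative of $G^\flat-G'$ has variance $O(r^{-\infty})$. By \eqref{eq:crude}, applied to this difference times a cutoff,
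\begin{equation}\label{eq:trunc}
\|X_z(G)-X_z(G'+h)\|_p=O(r^{-\infty}).
\end{equation}

\medskip\noindent\textbf{II. High frequencies.}
The field $G'$ has range of dependence $2r^{1+2\delta}$. We can thus split $\mathcal Z$ into $O(r^{2d\delta})$ classes so that, within each class, the variables $X_z(G'+h)$ are independent given $h$. Put
\[
\Phi(v)=\sum_{z\in\mathcal Z}\E[X_z(G^\flat+v)].
\]
Apply the Marcinkiewicz--Zygmund inequality, conditionally on $h$, in each class. Then sum over the classes by the Cauchy--Schwarz inequality, and use \eqref{eq:trunc}. This gives
\begin{equation}\label{eq:high}
\Big\|\sum_{z\in\mathcal Z}X_z(G)-\Phi(h)\Big\|_p\lesssim r^{d\delta}n^{d/2}\|X(G)\|_p+1.
\end{equation}
Since $d\ge2$, we have $n^{d/2}\le n^{d-1}$. It remains to bound $\Phi(h)$.

\medskip\noindent\textbf{III. Reduction to finitely many chaoses.}
Fix $K$ so large that
\begin{equation}\label{eq:K}
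r^dT(r/\rho)^{K\beta/2}\le1.
\end{equation}
This choice depends only on $d,\beta,\delta$. Lemma \ref{lem:der} with $\Gamma=G^\flat$, and the bound $|X|\le2T$, show that
\[
|D^K\Phi(v)[e_{\xi_1},\dots,e_{\xi_K}]|\lesssim n^dTr^{K\beta/2}
\]
for all $v$ and all $|\xi_i|\le1/\rho$. By \eqref{eq:tail}, \eqref{eq:fh} and \eqref{eq:K},
\begin{equation}\label{eq:finite}
\Big\|\Phi(h)-\sum_{k<K}\Phi[k]\Big\|_p\lesssim1.
\end{equation}
By \eqref{eq:stroock} and stationarity,
\[
\Phi[k]=\frac1{k!}I_k\Big(S(\xi_1+\dots+\xi_k)\,B_k(\xi)\prod_i\sqrt{f_h(\xi_i)}\Big),
\]
where
\[
S(\zeta)=\sum_{z\in\mathcal Z}e^{i\zeta\cdot z},\qquad B_k(\xi)=\E\big[D^kX(G)[e_{\xi_1},\dots,e_{\xi_k}]\big].
\]
We split $\Phi[k]=U_k+V_k$, where $U_k$ is obtained by replacing $B_k(\xi)$ with $B_k(0)$. Note that $V_0=0$.

\medskip\noindent\textbf{IV. The local part.}
We have $U_k=\frac{B_k(0)}{k!}\sum_z:\!h(z)^k\!:$, a sum of Wick powers. Put $s_0=\rho^{-\beta/2}$. By \eqref{eq:fh},
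\[
\|U_k\|_p\lesssim n^d|B_k(0)|s_0^k.
\]
Let $\psi(s)=\E[X(G+s)]$, so that $B_k(0)=\psi^{(k)}(0)$. Lemma \ref{lem:der} gives $|\psi^{(K)}|\lesssim Tr^{K\beta/2}$. By Taylor's formula and \eqref{eq:K}, the polynomial $\sum_{k<K}B_k(0)s^k/k!$ is $O(\Theta+r^{-d})$ on $[-s_0,s_0]$. All norms on polynomials of degree less than $K$ are equivalent, so $|B_k(0)|s_0^k\lesssim\Theta+r^{-d}$. Therefore
\begin{equation}\label{eq:U}
\sum_{k<K}\|U_k\|_p\lesssim n^d\Theta+1.
\end{equation}

\medskip\noindent\textbf{V. The non-local part.}
Differentiating $B_k$ in a coordinate of $\xi_i$ replaces $e_{\xi_i}$ by $ir$ times an element of $\mathcal U_r$. Put $a=\|X(G)\|_2+r^{-d}$. Lemma \ref{lem:der} with $\Gamma=G$ gives
\[
|B_k(\xi)-B_k(0)|\lesssim a\,r^{k\beta/2+1}\max_i|\xi_i|\qquad\text{when }\max_i|\xi_i|\le1/r.
\]

We also need a bound on $S$. It satisfies $|S|\le n^d$ and is periodic with period $2\pi/r$ in each coordinate. By Parseval's identity, the integral of $|S|^2$ over a period cell is $O(n^dr^{-d})$. So, over any ball $\mathcal O$ of radius $t\le1/r$,
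\[
\int_{\mathcal O}|S|^2\lesssim n^{2d}t^d\min\big(1,(nrt)^{-d}\big)\le n^{2d}t^d(nrt)^{-2}.
\]

To compute $\|V_k\|_2^2$, split the integral into the regions $t/2<\max_i|\xi_i|\le t$, with $t=2^{-j}/r$ and $j\ge0$. In each region, integrate first in the largest variable, where $f_h\lesssim t^{\beta-d}$. Each remaining variable then contributes $O(t^\beta)$. For $k\ge1$ we obtain
\begin{equation}\label{eq:V}
\|V_k\|_2^2\lesssim a^2\sum_tr^{k\beta+2}\,t^2\,t^{k\beta-d}\,n^{2d}t^d(nrt)^{-2}=a^2n^{2d-2}\sum_t(rt)^{k\beta}\lesssim a^2n^{2d-2}.
\end{equation}
By hypercontractivity, $\|V_k\|_p\lesssim n^{d-1}\|X(G)\|_2+1$. Together with \eqref{eq:high}, \eqref{eq:finite} and \eqref{eq:U}, this proves the proposition.
\end{proof}

\subsection{Proofs of limit theorems}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The statements about $\mu$ follow from Proposition \ref{prop:reg}.

The functional $\int_\Lambda H_j(g)$ is almost additive: (F1) and (F2) are clear, and (F3) follows from the mean value theorem and Markov's inequality. Its density is $\E[H_j(G(0)+s)]=s^j$. Linear combinations of almost additive functionals are almost additive. After subtracting $\int_\Lambda\varphi(g)$ from $F$, we may therefore assume that
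\begin{equation}\label{eq:flat}
|\mu(s)|\lesssim_t|s|^t\qquad\text{for all }|s|\le1\text{ and }0<t<2/\beta.
\end{equation}

Fix $p\ge2$. Let $\mathcal D(L)$ be the supremum of $\|F(\Lambda,G)\|_p$ over boxes with sides at most $L$. Let $\gamma_*$ be the infimum of those $\gamma>0$ for which $\mathcal D(L)\lesssim L^{d-1+\gamma}$. By (F1), $\gamma_*\le1$. We must show that $\gamma_*=0$.

Take $\gamma>\gamma_*$, $\sigma\in(0,1/2)$ and $\delta\in(0,1)$. Set $r=\lceil L^{1-\sigma}\rceil$ and $n=\lceil L/r\rceil$, so that $n\le r$ for large $L$. Let $\Lambda$ have sides at most $L$ and, without loss of generality, lower corner $0$. The grid $r\Z^d$ cuts $\Lambda$ into at most $2^d$ families of boxes of the form $\{z+Q:z\in\mathcal Z\}$, with $Q\subset\Lambda_r$, $\mathcal Z\subset r\Z^d$ and $|\mathcal Z|\le n^d$.

For each family, let $X=F^\natural$ be given by Lemma \ref{lem:smooth} for the box $Q$, with $I=[-1,1]$. By (F2) and \eqref{eq:close}, $F(\Lambda,G)$ differs in $L^p$ by $O(n^dr^{d-1})$ from the sum, over the families, of $\sum_{z\in\mathcal Z}X(G(z+\cdot))$. By \eqref{eq:close}, \eqref{eq:mean} and \eqref{eq:flat},
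\[
\|X(G)\|_p\lesssim r^{d-1+\gamma},\qquad\Theta\lesssim r^{d-1+\delta}.
\]
Proposition \ref{prop:grid} now gives
\[
\mathcal D(L)\lesssim r^{d\delta}n^{d-1}r^{d-1+\gamma}+n^dr^{d-1+\delta}\lesssim L^{d-1}\big(L^{(1-\sigma)\gamma+d\delta}+L^{\sigma+\delta}\big).
\]
Letting $\delta\downarrow0$ and $\gamma\downarrow\gamma_*$ yields $\gamma_*\le\max\{(1-\sigma)\gamma_*,\sigma\}$. Hence $\gamma_*\le\sigma$. As $\sigma$ is arbitrarily small, $\gamma_*=0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:exp} and \ref{thm:lim}]
By Lemma \ref{lem:count}, Theorem \ref{thm:loc} applies to $F(\Lambda,g)=N^\star(\Lambda,\ell;g)$, whose density is $s\mapsto\mu_\star(\ell-s)$. This gives Theorem \ref{thm:exp}.

In that expansion, every index satisfies $j\beta<2\le d$. By \eqref{eq:DM}, the $j$th term is centered and is $O(L^{d-j\beta/2})$ in every $L^p$. Under the hypothesis of Theorem \ref{thm:lim}, the terms with $j<m$ vanish. The terms with $j>m$ are $o(L^{d-m\beta/2})$, and so is the remainder, because $m\beta<2$. The convergence follows from \eqref{eq:DM}. If all the coefficients vanish, only the remainder is left, which gives the last assertion.
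\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry, $\mu_-(\ell)=\mu_+(-\ell)$. Thus $\mu_0$ is even and $\mu_0'(0)=0$. Part (ii) follows from Theorem \ref{thm:lim}.

In the plane, the Euler characteristic of $\{G\ge\ell\}\cap\Lambda_L$ is the number of its components minus the number of its holes. It equals $N^+(\Lambda_L,\ell)-N^-(\Lambda_L,\ell)$ plus the number of components touching $\partial\Lambda_L$, and the latter has mean $O(L)$. Let $\Sigma$ be the covariance matrix of $\nabla G(0)$. The formula for the mean Euler characteristic \cite[Section 11.7]{AT07} gives
\[
\mu_+(\ell)-\mu_+(-\ell)=(2\pi)^{-3/2}\sqrt{\det\Sigma}\;\ell e^{-\ell^2/2}.
\]
Hence $\mu_+'(0)>0$, and part (i) follows from Theorem \ref{thm:lim} with $m=1$.
\end{proof}

\appendix
\section{The component density of Cauchy fields}\label{app}

We prove Theorem \ref{thm:cauchy}. For small $\beta$, most of the variance of the field sits at very large scales. We show that $\mu_\star$ is then close to a multiple of a Gaussian density.

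Let $\star\in\{+,0\}$, and let $\beta\le1/2$ be small. In this appendix, constants depend only on $d$, and $c,C'$ are positive constants that may change from line to line. Put $\omega=e^{-1/\sqrt\beta}$, which tends to $0$ faster than any power of $\beta$.

\medskip\noindent\textbf{I. Decomposition.}
We have
\[
(1+|x|^2)^{-\beta/2}=\int_0^\infty e^{-u|x|^2}\pi(du),\qquad\pi(du)=\frac{u^{\beta/2-1}e^{-u}}{\Gamma(\beta/2)}\,du,
\]
and $1/\Gamma(\beta/2)$ is comparable to $\beta$. Splitting the integral at $u=\omega^2$ gives $G=h+G_1$ with independent summands, where $h$ corresponds to $u<\omega^2$. Put $v=\Var h(0)$. For each fixed $\alpha\ne0$, direct integration gives
\begin{equation}\label{eq:vars}
1-v=\Var G_1(0)\lesssim\sqrt\beta,\qquad\Var\partial^\alpha h(0)\lesssim\omega^2,\qquad\Var\partial^\alpha G_1(0)\le\Var\partial^\alpha G(0)\lesssim\beta.
\end{equation}
The density of $\pi$ is at least $c\beta$ on $[1,2]$. So $G_1=\sqrt{c\beta}\,G_0+G_2$ with independent summands, where $G_0$ has the fixed covariance $\int_1^2e^{-u|x|^2}du$. Finally, keeping only $u\in[|\xi|^2,2|\xi|^2]$ in the formula $f(\xi)=\int(4\pi u)^{-d/2}e^{-|\xi|^2/4u}\pi(du)$ gives
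\begin{equation}\label{eq:flow}
f(\xi)\ge c\beta|\xi|^{\beta-d}\ge c\beta|\xi|^{1/2-d}\qquad(|\xi|\le1).
\end{equation}

\medskip\noindent\textbf{II. Uniform bounds.}
We claim that $\|M(q)\|_2\lesssim1$, both for $G$ and for $G_1$. Let $g$ be either field, divided by $\sqrt\beta$ and restricted to a face of $q$ of dimension $j\ge1$. By \eqref{eq:vars}, the moments of $\|\nabla g\|_{C^2}$ are bounded.

Because of the summand $G_0$, the density of $\nabla g(x)$ is $O(1)$, and that of $(\nabla g(x),\nabla g(y))$ is $O(|x-y|^{-j})$. If $\nabla g(x)=\nabla g(y)=0$, Taylor's formula shows that both Hessian determinants are $O(|x-y|\,\|\nabla g\|_{C^2}^j)$. Conditioning a centered Gaussian field on the vanishing of linear functionals does not increase the moments of a seminorm. So the one-point Kac--Rice density is $O(1)$, and the two-point density is $O(|x-y|^{2-j})$, which is integrable. This proves the claim.

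Consequently, the counts satisfy (F1) and (F2) with $p=2$ and a constant independent of $\beta$ and of the level. The bound \eqref{eq:bad} holds for $G$ with $b_0\lesssim\beta^{-d/2}$. By \eqref{eq:flow}, Proposition \ref{prop:reg} applies with the exponent $1/2$ and with $A\lesssim\beta^{-d/2}$. It yields
\begin{equation}\label{eq:C3}
\|\mu_\star\|_{C^3([-1,1])}\lesssim\beta^{-C'}.
\end{equation}

\medskip\noindent\textbf{III. Comparison with a Gaussian convolution.}
Let $r=\lceil\omega^{-1/(8d+8)}\rceil$, let $\nu(s)=r^{-d}\E[N^\star(\Lambda_r,s;G_1)]$, and let $p_v$ be the centered Gaussian density of variance $v$. By \eqref{eq:vars}, $\E\|h-h(0)\|_{C^2(\Lambda_r)}\lesssim r^{d+1}\omega$. Apply Lemma \ref{lem:count} and \eqref{eq:bad} with $\tau=\omega^{1/2}$ and $u=h(0)-h$. We find that
\[
N^\star(\Lambda_r,\ell;G)=N^\star(\Lambda_r,\ell-h(0);G_1)
\]
outside an event of probability $O(\beta^{-d/2}r^{d+1}\omega^{1/4})=O(\omega^c)$. By Step II, both counts are $O(r^d)$ in $L^2$. The Cauchy--Schwarz inequality and \eqref{eq:mean}, whose constant comes from (F2) alone, give $|\mu_\star-\nu*p_v|\lesssim\omega^c$.

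The function $\nu$ is bounded and $v\ge1/2$, so $\nu*p_v$ has bounded derivatives. Interpolating with \eqref{eq:C3}, we obtain
\begin{equation}\label{eq:C2}
\|\mu_\star-\nu*p_v\|_{C^2([-1,1])}\lesssim\omega^c.
\end{equation}

\medskip\noindent\textbf{IV. Concentration of $\nu$.}
By \eqref{eq:cubes} for $G_1$ and Step II, $\nu(s)\lesssim\PP(\sup_q|G_1|\ge|s|)^{1/2}$. By \eqref{eq:vars} and the Borell--TIS inequality, this is $O(e^{-cs^2/\sqrt\beta})$ for $|s|\ge1/8$. Hence
\begin{equation}\label{eq:out}
\int_{|s|>1/8}\nu(s)\,ds\lesssim\omega^c.
\end{equation}

For a lower bound, let $x_q$ be the center of $q$. If $\max_{\partial q}G_1<s<G_1(x_q)$, then $\{G_1>s\}$ has a component in the interior of $q$. Thus
\begin{equation}\label{eq:in}
\int_\R\nu(s)\,ds\ge\E\Big[\big(G_1(x_q)-\max_{\partial q}G_1\big)_+\Big]\ge c\sqrt\beta.
\end{equation}
To justify the last inequality, note that by \eqref{eq:vars} the oscillation of $G_2$ on $q$ is at most $C'\sqrt\beta$ with probability at least $1/2$. Independently, $G_0(x_q)-\max_{\partial q}G_0$ exceeds any given constant with positive probability. This is because the covariance of $G_0$, centered at $x_q$, is strictly radially decreasing and lies in the Cameron--Martin space of $G_0$.

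\medskip\noindent\textbf{V. Conclusion.}
For $|s|\le1/8$, $|\ell|\le1/4$ and $v\in[1/2,1]$, we have
\[
p_v''(\ell-s)\le-c,\qquad p_v'(\tfrac14-s)\le-c,\qquad p_v'(-\tfrac14-s)\ge c.
\]
Combining these with \eqref{eq:C2}, \eqref{eq:out} and \eqref{eq:in}, we get, for all small $\beta$,
\[
\mu_\star''\le-c\sqrt\beta\ \text{ on }[-\tfrac14,\tfrac14],\qquad\mu_\star'(-\tfrac14)>0>\mu_\star'(\tfrac14).
\]
So $\mu_\star$ has exactly one critical point in $[-\frac14,\frac14]$, and its second derivative there is negative. For $\star=0$, this point is $0$ by symmetry. Theorem \ref{thm:lim} applies with $m=2$ at the critical point and with $m=1$ at the other levels. This proves Theorem \ref{thm:cauchy}.\qed

\begin{thebibliography}{99}

\bibitem{AT07} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{AKM17} S.~Armstrong, T.~Kuusi, and J.-C. Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.}, 208, 2017.

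\bibitem{BMM20} D.~Beliaev, M.~McAuley, and S.~Muirhead. Smoothness and monotonicity of the excursion set density of planar Gaussian fields. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{BMM22} D.~Beliaev, M.~McAuley, and S.~Muirhead. Fluctuations of the number of excursion sets of planar Gaussian fields. \emph{Probab. Math. Phys.}, 3, 2022.

\bibitem{BMM24} D.~Beliaev, M.~McAuley, and S.~Muirhead. A central limit theorem for the number of excursion set components of Gaussian fields. \emph{Ann. Probab.}, 52, 2024.

\bibitem{BMMcov} D.~Beliaev, M.~McAuley, and S.~Muirhead. A covariance formula for the number of excursion set components of Gaussian fields and applications. arXiv:2303.07823.

\bibitem{DM79} R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete}, 50, 1979.

\bibitem{GS24} L.~Gass and M.~Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields}, 190, 2024.

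\bibitem{LMNP} N.~Leonenko, L.~Maini, I.~Nourdin, and F.~Pistolato. Limit theorems for anisotropic functionals of stationary Gaussian fields with Gneiting covariance function. arXiv:2603.07188.

\bibitem{Mc26} M.~McAuley. Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.

\bibitem{MM25} M.~McAuley and S.~Muirhead. Limit theorems for the number of sign and level-set clusters of the Gaussian free field. arXiv:2501.14707.

\bibitem{MS24} S.~Muirhead and F.~Severo. Percolation of strongly correlated Gaussian fields, I: Decay of subcritical connection probabilities. \emph{Probab. Math. Phys.}, 5, 2024.

\bibitem{NS16} F.~Nazarov and M.~Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.}, 12, 2016.

\bibitem{NP12} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

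\bibitem{Nu06} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

\bibitem{T79} M.~S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete}, 50, 1979.

\end{thebibliography}

\end{document}
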